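\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\title{The Ergodic Systems Carried by an Erd\H{o}s Sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Per}{Per}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\ok}{\mathcal{O}_K}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\mmp}{\mathbb{P}}
\newcommand{\by}{\mathbf{Y}}
\newcommand{\one}{\mathbf{1}}
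\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\begin{abstract}
Ara\'ujo proved that the space $\Omega_R$ of admissible sets of an Erd\H{o}s sieve $R$, with its Mirsky measure, is isomorphic to a group rotation. We determine all ergodic systems given by invariant measures on $\Omega_R$, together with the densities at which they occur. The rotation is the case of largest density. The classification needs neither the Erd\H{o}s condition nor coprime moduli. For coprime moduli we also classify the spaces $\Omega_R$ up to Borel isomorphism outside sets that are null for every invariant measure, and we show that the criterion fails if no sets are discarded. Finally, we prove Ara\'ujo's conjecture on infinite sumsets in the $R$-free numbers.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine which ergodic systems live on the space of admissible sets of a sieve. We work in the setting introduced by Ara\'ujo in \cite{part1,part2}.

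Let $K$ be an \'etale $\q$-algebra with ring of integers $\ok$. A \emph{sieve} $R$ consists of infinitely many pairwise coprime invertible ideals $\gb_1,\gb_2,\dots$ and of sets $\emptyset\neq R_i\subsetneq\ok$, where $R_i$ is a union of classes modulo $\gb_i$. We write $\vol(R_i)$ for the proportion of classes that lie in $R_i$. The sieve is \emph{Erd\H{o}s} if $\sum_i\vol(R_i)<\infty$, and it is a \emph{$\cb$-free system} if $R_i=\gb_i$ for all $i$. The $R$-free numbers form the set $\cf_R=\ok\setminus\bigcup_iR_i$. A set $A\subset\ok$ is \emph{admissible} if, for each $i$, some translate of $A$ misses $R_i$. The admissible sets form a compact space $\Omega_R\subset\{0,1\}^{\ok}$, on which $\ok$ acts by $S_a(A)=A-a$. The Mirsky measure $\nu_R$ is the law of $\ok\setminus\bigcup_i(R_i-g_i)$ for a Haar random $g$ in $G_R=\prod_i\ok/\gb_i$.

The main theorem of \cite{part2} (Theorem 1.4 there) says that, if $R$ is Erd\H{o}s, then $(\Omega_R,S,\nu_R)$ is isomorphic to the rotation on
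$$G_{R,F}=\prod_i\ok/F(R_i),\qquad F(R_i)=\{x\in\ok:x+R_i=R_i\}.$$
Earlier cases appear in \cite{CS,ADK}, and the analogous statement for general windows in \cite{KR,KRS}.

Less is known about the other invariant measures. For Erd\H{o}s $\cb$-free systems over $\q$, Ku\l aga-Przymus, Lema\'nczyk and Weiss \cite{KLW} described them through joinings and found which rational eigenvalues they must have. They also showed that the measure of maximal entropy is unique and gives the product of a rotation and a Bernoulli shift. Related uniqueness theorems over $\q$ are in \cite{Peckner,DKKL,LC}, and Cellarosi \cite{Cellarosi} recently proved uniqueness for Erd\H{o}s $\cb$-free systems in number fields. We know of no earlier description of the isomorphism types that occur, even for the squarefree sieve.

Our description uses two invariants of an ergodic $\ok$-system $\by$. The first is its group of eigenvalues $\sigma_p(\by)$. For a subgroup $\Sigma$ of $\widehat{\ok}$, let $\gb_i^\Sigma$ be the common kernel of the characters in $\Sigma$ that are trivial on $\gb_i$, and put
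\begin{equation}\label{eq:delta}
R_i^\Sigma=R_i+\gb_i^\Sigma,\qquad \delta_R(\Sigma)=\prod_i\bigl(1-\vol(R_i^\Sigma)\bigr).
\end{equation}
The second is entropy. Let $\Lambda_\by$ be the quotient of $\ok$ by the kernel of the action. We let $h(\by)$ be the entropy of the action of $\Lambda_\by$ if this group is infinite, and $0$ otherwise. This is the usual entropy when the action is free or $K=\q$. Logarithms are in base $2$, and $H(p)=-p\log p-(1-p)\log(1-p)$.

The \emph{density} of an invariant measure $\mu$ on $\Omega_R$ is $\mu(\{A:0\in A\})$. We say that $\Omega_R$ \emph{carries} $\by$ if $\by\cong(\Omega_R,S,\mu)$ for some $\mu$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $R$ be a sieve, $\by$ an ergodic system and $t>0$. Write $\Sigma=\sigma_p(\by)$ and $\delta=\delta_R(\Sigma)$. There is an invariant measure $\mu$ of density $t$ with $(\Omega_R,S,\mu)\cong\by$ if and only if $t\le\delta$ and one of the following holds.
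\begin{enumerate}
\item $h(\by)<\delta H(t/\delta)$.
\item $h(\by)=\delta H(t/\delta)$, and $\by$ is isomorphic to the product of the rotation on $G_{R^\Sigma,F}$ and a (possibly trivial) Bernoulli shift of $\Lambda_\by$.
\end{enumerate}
In case $(2)$ the measure $\mu$ is unique.
\end{theorem}

Ara\'ujo's theorem is the case $t=\prod_i(1-\vol(R_i))$, which is the density of $\nu_R$. Indeed, $t\le\delta$ then forces $t=\delta$ and $R^\Sigma=R$, so $(2)$ holds with a trivial Bernoulli factor. Half of this density gives uniqueness of the measure of maximal entropy for every Erd\H{o}s sieve, as asked in Remark 4.18 of \cite{part2}. Theorem \ref{thm:general} extends the classification to moduli that are not coprime.

We next compare two sieves with respect to all invariant measures at once. As in \cite{Hochman}, a Borel set is \emph{full} if it has measure $1$ for every invariant probability measure.

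\begin{theorem}\label{thm:borel}
For sieves $R$ and $R'$ over $K$, the following are equivalent.
\begin{enumerate}
\item There is an equivariant Borel bijection between full invariant subsets of $\Omega_R$ and $\Omega_{R'}$.
\item $\Omega_R$ and $\Omega_{R'}$ carry the same ergodic systems.
\item $\delta_R(\Sigma)=\delta_{R'}(\Sigma)$ for every subgroup $\Sigma$ of $\widehat{\ok}$.
\end{enumerate}
\end{theorem}

For Erd\H{o}s $\cb$-free systems these conditions force $R=R'$ (Corollary \ref{crl:rigid}). In general they do not, and the bijection in $(1)$ cannot always be defined on the whole space (Example \ref{ex:baire}).

Our last result concerns sumsets. Let $B_N=\{x\in\ok:\|x\|\le N\}$, where $\|\cdot\|$ is the supremum norm in the Minkowski embedding, and let $d$ be density along $B_N$. Conjecture 6.5 of \cite{part2} states that if an Erd\H{o}s sieve $R$ has strong light tails for $B_N$ (see Section 2), then so does the sieve $-A+R=(-A+R_i)_i$ for some infinite set $A$. The case of the squarefree sieve and the intervals $[0,N]$ is due to van Doorn and Tao \cite{vDT}. We prove the conjecture, and its analogue for weak light tails, with an arbitrarily small loss of density.

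\begin{theorem}\label{thm:sumset}
Let $R$ be an Erd\H{o}s sieve with strong (respectively, weak) light tails for $B_N$, and let $0<\epsilon<1$. There is an infinite $A\subset\ok$ such that $-A+R$ is an Erd\H{o}s sieve with strong (respectively, weak) light tails for $B_N$, and such that $B=\cf_{-A+R}$ satisfies
$$A+B\subset\cf_R,\qquad d(B)\ge(1-\epsilon)\,d(\cf_R).$$
\end{theorem}

Section 2 collects the background. In Section 3 we construct generators inside a prescribed set, which is the main step towards Theorem \ref{thm:main}. That theorem is proved in Section 4, and Theorem \ref{thm:borel} in Section 5. Section 6 contains the proof of Theorem \ref{thm:sumset} and does not depend on Sections 3--5.

\section{Preliminaries}

Let $\by=(Y,T,m)$ be an ergodic action of $\ok$ on a standard probability space. Sets and $\sigma$-algebras are taken modulo null sets. The fixed point set of each $T_a$ is invariant, so $\Lambda=\Lambda_\by$ acts freely. We call $\by$ \emph{infinite} if $\Lambda$ is infinite, in which case $m$ has no atoms. Otherwise $\by$ is a finite orbit.

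For $E\subset Y$ we write $T_QE=\bigcup_{a\in Q}T_aE$ and $E_y=\{a:T_ay\in E\}$. We regard $E_y$ as a subset of $\ok$ or of $\Lambda$, as convenient. The smallest invariant $\sigma$-algebra containing given sets is denoted by $\gen{\,\cdot\,}$. The set $E$ is a \emph{generator} if $\gen E$ contains all measurable sets, and it is \emph{admissible} if $E_y\in\Omega_R$ for almost every $y$. The map $y\mapsto E_y$ is equivariant. Hence $\by\cong(\Omega_R,S,\mu)$ for some $\mu$ of density $t$ exactly when $\by$ has an admissible generator of measure $t$.

If $\by$ is infinite, write $\Lambda=\z^n\times\Delta$ with $n\ge1$ and $\Delta$ finite. Let $|a|$ be the supremum norm of the $\z^n$-component of $a$, and call $Q_k=[0,k)^n\times\Delta$ a \emph{box}. A \emph{tower} $(Q,C)$ consists of a box $Q$ and a base $C\subset Y$ whose translates $T_aC$, $a\in Q$, are disjoint. Its \emph{error} is $1-|Q|m(C)$. We use two classical theorems (see \cite{OW}).

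\begin{theorem}[Rokhlin lemma]
An infinite ergodic system has towers with any given box and arbitrarily small error.
\end{theorem}

\begin{theorem}[Ornstein's theorem]
Bernoulli shifts of a countably infinite abelian group whose bases have the same entropy are isomorphic.
\end{theorem}

If $(Q,C)$ is a tower, then so is $(Q,T_aC)$, with the same error. Given $f\ge0$, we may therefore replace $C$ by one of the disjoint sets $T_aC$, $a\in Q$, and assume that
\begin{equation}\label{eq:base}
\int_Cf\,dm\le\frac1{|Q|}\int_Yf\,dm.
\end{equation}

The next lemma is the standard greedy matching. We will need its explicit form.

\begin{lemma}\label{lm:match}
If $m(U)\le m(V)$, there is a measure preserving injection $\tau:U\to V$, given piecewise by maps $T_a$, with the following property. Whenever an invariant $\sigma$-algebra $\ca$ contains $U$ and $V$, it contains $\tau(U)$ and $\tau^{-1}(J)$ for all $J\in\ca$.
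\end{lemma}

\begin{proof}
Fix an enumeration $a_1,a_2,\dots$ of $\ok$, and let $\tau=T_{a_j}$ on
$$U_j=\Bigl(U\setminus\bigcup_{l<j}U_l\Bigr)\cap T_{-a_j}\Bigl(V\setminus\bigcup_{l<j}T_{a_l}U_l\Bigr).$$
No translate of the unused part of $U$ meets the unused part of $V$. By ergodicity one of these parts is null, and the first has the smaller measure. All the $U_j$ lie in $\ca$, which gives the last assertion.
\end{proof}

By a \emph{rotation} we mean a compact metrizable abelian group $Z$, with Haar measure $\mmp$, on which $\ok$ acts through a homomorphism with dense image. For Borel $W\subset Z$, let $\Per(W)=\{z:\mmp(W\triangle(W+z))=0\}$. Part (2) below is a case of the results of \cite{KR,KRS}.

\begin{lemma}\label{lm:rotation}
\leavevmode
\begin{enumerate}
\item If $\pi$ is a factor map from $\by$ to a rotation and $E\subset Y$, then $\mathbb E(\one_E\mid\pi)$ is $\gen E$-measurable.
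\item In a rotation $Z$, the $\sigma$-algebra $\gen W$ is that of the quotient $Z/\Per(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The projection of $\one_E$ to the eigenspace of $\chi$ is the $L^2$-limit of $|B_N|^{-1}\sum_{a\in B_N}\overline{\chi(a)}\,\one_E\circ T_a$, so it is $\gen E$-measurable. Eigenspaces are one-dimensional, so $\mathbb E(\one_E\mid\pi)$ is a sum of such projections. This proves (1). It also shows that $\gen W$ is generated by the characters of $Z$ occurring in the Fourier series of $\one_W$. Their common kernel is $\Per(W)$, which proves (2).
\end{proof}

\subsection{Light Tails}
Let $\overline d$ be upper density along $B_N$. An Erd\H{o}s sieve has \emph{strong}, respectively \emph{weak}, \emph{light tails} for $B_N$ if $\overline d(U_L)\to0$ as $L\to\infty$, where
\begin{equation}\label{eq:tails}
U_L=\bigcup_{i>L}R_i,\qquad\text{respectively}\qquad U_L=\bigcup_{i>L}R_i\setminus\bigcup_{i\le L}R_i.
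\end{equation}
In both cases the sets $U_L$ decrease. Either condition implies that $d(\cf_R)=\prod_i(1-\vol(R_i))$, by Theorem 3.21 of \cite{part1}.

\section{Generators Inside a Given Set}

Throughout this section $\by$ is an infinite ergodic system. For $0<t\le\delta$ put $\kappa(\delta,t)=\delta H(t/\delta)$. This function is continuous, and it is strictly increasing in $\delta$, since its derivative in $\delta$ is $\log(\delta/(\delta-t))$.

We want a generator of measure $t$ inside a given set $D$. For $D=Y$ this is Krieger's theorem with a prescribed distribution (see \cite{Krieger,Seward}). For general $D$, the difficulty is that a point $y$ must be recovered from $E_y$ with no knowledge of $D_y$. We begin with an easier statement, in which a tower is known in advance. It adapts Rokhlin's construction of generators by successive refinement \cite{Rokhlin}.

\begin{lemma}\label{lm:store}
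Let $(Q,C)$ be a tower with error $e$, and let $M\in\gen C$ satisfy $m(M)>h(\by)+m(C)+e$. Then there is $J\subset M$ such that $\gen{C,J}$ contains all measurable sets.
\end{lemma}

\begin{proof}
Take increasing finite partitions $\alpha_j$ that together generate the $\sigma$-algebra of $Y$, with $\alpha_0$ trivial. Their dynamical entropies $h_j$ increase to $h(\by)$. Write $\alpha^Q=\bigvee_{a\in Q}T_{-a}\alpha$. Starting from $(Q^0,C_0)=(Q,C)$, we choose towers $(Q^j,C_j)$ with errors $e_j$, and two functions $v_j,w_j$ from $Y$ to binary words. Where no word is specified, the word is empty.

The function $v_j$ records $C_j$. For $y\in C_{j-1}$, let $v_j(y)$ be $0$ if $(C_j)_y\cap Q^{j-1}$ is empty. Otherwise let it be $1$ followed by the $|Q^{j-1}|$ digits of the indicator of this set. For $y\notin T_{Q^{j-1}}C_{j-1}$, let $v_j(y)=\one_{C_j}(y)$. The length of $v_j$ satisfies
$$\int|v_j|\,dm\le m(C_{j-1})+e_{j-1}+|Q^{j-1}|\,m(C_j).$$

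The function $w_j$ records $\alpha_j$. Let $I_j$ be the conditional information function of $\alpha_j^{Q^j}$ given $\alpha_{j-1}^{Q^j}$, and choose $C_j$ so that \eqref{eq:base} holds for $I_j$. By Kraft's inequality, the atoms of $\alpha_j^{Q^j}$ inside each atom of $\alpha_{j-1}^{Q^j}$ have a prefix-free code with lengths $\lceil I_j\rceil$. For $y\in C_j$, let $w_j(y)$ be the code word of the atom of $y$. For $y\notin T_{Q^j}C_j$, let $w_j(y)$ be a word of length $|\alpha_j|$ naming the atom of $y$ in $\alpha_j$. Then
$$\int|w_j|\,dm\le\frac{H(\alpha_j^{Q^j})-H(\alpha_{j-1}^{Q^j})}{|Q^j|}+m(C_j)+|\alpha_j|e_j.$$
As $Q^j$ grows, the fraction tends to $h_j-h_{j-1}$, and $m(C_j)\le1/|Q^j|$ tends to $0$. Choosing each $Q^j$ large and each $e_j$ small, we obtain
\begin{equation}\label{eq:room}
\sum_{j\ge1}\int(|v_j|+|w_j|)\,dm<m(M).
\end{equation}

Each of the functions $v_1,w_1,v_2,w_2,\dots$ has bounded length. We go through them in this order, one digit at a time. For the $l$-th digit of a function $w$, apply Lemma \ref{lm:match} to $U=\{|w|\ge l\}$ and to the part $V$ of $M$ not covered by the images of the earlier matchings. This is possible by \eqref{eq:room}. For $y\in U$, put $\tau(y)$ in $J$ exactly when the $l$-th digit of $w(y)$ is $1$.

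We show by induction that each $U$, $\tau(U)$ and digit is measurable for $\ca=\gen{C,J}$. The functions preceding $v_j$ give $C_{j-1}\in\ca$. Those preceding $w_j$ give $C_j\in\ca$ and $\alpha_{j-1}\subset\ca$. So the prefix-free code from which the current word $w(y)$ is taken depends $\ca$-measurably on $y$. The digits already read then decide whether the word has ended, that is, $U\in\ca$. Also $V\in\ca$ by induction. By Lemma \ref{lm:match}, $\ca$ contains $\tau(U)$ and the set $\tau^{-1}(J)$ on which the current digit is $1$. This completes the induction, and so $\ca$ contains every $\alpha_j$.
\end{proof}

We now encode both $C$ and $J$ in one subset of $D$. The base $C$ will be marked by isolated points. For $J$ we use random binning, an idea that goes back to the work of Kuznetsov and Tsybakov \cite{KT} on memories with defective cells.

\begin{theorem}\label{thm:generator}
Let $D\subset Y$ have measure $\delta$, and let $0<t<\delta$ satisfy $h(\by)<\kappa(\delta,t)$. Then there is a generator $E\subset D$ with $m(E)=t$.
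\end{theorem}

\begin{proof}
Choose $0<\beta<1$ and $\eta>0$ such that
$$h(\by)+7\eta<\beta,\qquad5\eta<t<\delta-6\eta,\qquad\kappa(\delta-\eta,t\pm5\eta)>\beta+3\eta.$$
Fix $r$ with $\log(|Q_r|+1)<\eta|Q_r|$ and $m(T_{-Q_r}D)>1-\eta$. Let $k$ be a large multiple of $r$, and put $Q=Q_k$ and $P=[r,k-r)^n\times\Delta$. We tile $P$ by translates of $Q_r$, called \emph{cells}. There are at most $|Q|/|Q_r|<\eta|Q|$ cells. Call $L\subset P$ \emph{large} if $|L|\ge(\delta-\eta)|Q|$.

\emph{The tower.} Let $D^*$ be the set of $y\in D$ for which $D_y\cap P$ is large. By the mean ergodic theorem, $m(D\setminus D^*)\to0$ as $k\to\infty$. So $Y'=T_{-Q_r}D^*$ has measure greater than $1-\eta$ for large $k$. By the Rokhlin lemma and \eqref{eq:base}, there is a tower $(Q_{k+r},C^*)$ with
$$|Q_{k+r}|\,m(C^*\cap Y')>1-2\eta.$$
Move each $y\in C^*\cap Y'$ to $T_uy$, where $u$ is the first element of $Q_r$ with $T_uy\in D^*$. Let $C\subset D^*$ be the resulting set. Since $Q_r+Q\subset Q_{k+r}$, the pair $(Q,C)$ is a tower. Its error $e$ is less than $3\eta$ for large $k$.

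\emph{The binning.} Put $s_\pm=\lfloor(t\pm5\eta)|Q|\rfloor$. For large $L$, let $\mathcal L_\pm(L)$ consist of the sets obtained from an $s_\pm$-element subset of $L$ by deleting every point that is alone in its cell. At most one point is deleted from each cell, so each such set arises in at most $(|Q_r|+1)^{|Q|/|Q_r|}\le2^{\eta|Q|}$ ways. By Stirling's formula, for large $k$,
$$|\mathcal L_\pm(L)|\ge\binom{|L|}{s_\pm}2^{-\eta|Q|}\ge2^{(\beta+2\eta)|Q|}.$$
Fix $Q'\subset Q$ with $|Q'|=\lceil\beta|Q|\rceil\le(\beta+\eta)|Q|$. Let $\psi$ be a uniformly random map from subsets of $P$ to subsets of $Q'$. The probability that $\psi$ omits a given value on a given family $\mathcal L_\pm(L)$ is at most $\exp(-2^{\eta|Q|})$. There are at most $2\cdot4^{|Q|}$ choices of value and family. For large $k$ we can therefore fix a map $\psi$ that is surjective on every $\mathcal L_\pm(L)$.

\emph{The set $E$.} The set $M=T_{Q'}C$ satisfies
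$$m(M)\ge\beta(1-3\eta)>h(\by)+4\eta>h(\by)+m(C)+e.$$
Let $J\subset M$ be given by Lemma \ref{lm:store}. For $y\in C$, let $A_\pm(y)$ be the first member of $\mathcal L_\pm(D_y\cap P)$ whose image under $\psi$ is $J_y\cap Q'$. Given $C'\subset C$, let $A(y)$ be $A_+(y)$ on $C'$ and $A_-(y)$ on $C\setminus C'$, and set
$$E=C\cup\{T_ay:y\in C,\ a\in A(y)\}\subset D.$$
If $C'=\emptyset$, then $m(E)\le(s_-+1)/|Q|<t$. If $C'=C$, then
$$m(E)\ge(s_+-\eta|Q|+1)\,m(C)\ge(t+4\eta)(1-3\eta)>t.$$
Fix a Borel injection $\phi:Y\to(0,1)$ and take $C'=C\cap\{\phi\le\lambda\}$. Since $m$ has no atoms, $m(E)$ is continuous in $\lambda$. We take the least $\lambda$ for which $m(E)=t$.

\emph{Decoding.} We claim that
$$C=\{y\in E:T_cy\notin E\text{ whenever }c\neq0\text{ and }|c|<r\}.$$
A point of $E\setminus C$ is not in the right hand side, because no point of $A(y)$ is alone in its cell. Now let $y,y'\in C$, $c\ne0$ and $|c|<r$. We cannot have $T_cy=y'$, since $c\in Q-Q$. Nor can we have $T_cy=T_ay'$ with $a\in P$, since $a-c\in Q\setminus\{0\}$. This proves the claim, so $C\in\gen E$. For $y\in C$ we have $J_y\cap Q'=\psi(E_y\cap P)$, so $J\in\gen E$ as well. By the choice of $J$, the set $E$ is a generator.
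\end{proof}

\section{Classification of Ergodic Systems}

In this section we drop coprimality. A \emph{generalized sieve} is any sequence of finite index subgroups $\gb_i\subset\ok$, together with unions $R_i\neq\ok$ of cosets of $\gb_i$. We allow $R_i=\emptyset$. The definitions of $\Omega_R$, $G_R$, $\gb_i^\Sigma$ and $R_i^\Sigma$ are unchanged.

\subsection{Admissible Subsets of a System}
Let $Z_\Sigma$ be the closure of the diagonal image of $\ok$ in $\prod_i\ok/\gb_i^\Sigma$. For $g\in G_R$ put
$$W_g=\{z\in Z_\Sigma:z_i+g_i\notin R_i^\Sigma\text{ for all }i\},\qquad\delta_R(\Sigma)=\max_{g\in G_R}\mmp(W_g).$$
The maximum exists because $\mmp(W_g)$ is a decreasing limit of locally constant functions of $g$. For a sieve, the Chinese Remainder Theorem shows that $Z_\Sigma$ is the whole product. The $W_g$ are then translates of one another, and we recover \eqref{eq:delta}.

\begin{lemma}\label{lm:admissible}
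Let $\by$ be ergodic and $\Sigma=\sigma_p(\by)$. There is a factor map $\pi=(\pi_i)_i:Y\to Z_\Sigma$ such that the fibres of $\pi_i$ are the ergodic components of the action of $\gb_i$. A set $E\subset Y$ is admissible if and only if $E\subset\pi^{-1}(W_g)$ for some $g\in G_R$.
\end{lemma}

\begin{proof}
The finite group $\ok/\gb_i$ acts on the $\gb_i$-invariant functions. These are therefore spanned by the eigenfunctions whose eigenvalues are trivial on $\gb_i$, and they define a finite factor $\pi_i:Y\to\ok/\gb_i^\Sigma$. The image of $m$ under $(\pi_i)_i$ is ergodic, so it is the Haar measure of a coset of $Z_\Sigma$. After a translation, this coset is $Z_\Sigma$.

We have $T_{\gb_i}E=\pi_i^{-1}(P_i)$ for some union $P_i$ of cosets of $\gb_i^\Sigma$. Thus $E_y+\gb_i=P_i-\pi_i(y)$ for almost every $y$. It follows that $E$ is admissible if and only if, for each $i$, some translate $g_i+P_i$ misses $R_i$. Such a translate misses $R_i$ exactly when it misses $R_i^\Sigma$, that is, when $\pi_i+g_i\notin R_i^\Sigma$ almost everywhere on $E$.
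\end{proof}

\subsection{Thinned Mirsky Measures}
Let $\Lambda$ be an infinite quotient of $\ok$, and let $Z$ be a profinite rotation on which $\ok$ acts through $\Lambda$. Take a Borel set $W\subset Z$ of positive measure and $0<p\le1$. Choose $z\in Z$ at random, and form $A\subset\Lambda$ by keeping each point of $W_z=\{a:z+a\in W\}$ independently with probability $p$. We denote the law of $A$ by $\nu_{W,p}$. The next result extends the product structure found in \cite{KLW}.

\begin{proposition}\label{prop:thin}
The system given by $\nu_{W,p}$ is isomorphic to the product of the rotation $Z/\Per(W)$ and a Bernoulli shift of $\Lambda$ with entropy $\mmp(W)H(p)$.
\end{proposition}

\begin{proof}
Passing to $Z/\Per(W)$ does not change $\nu_{W,p}$, so assume that $\Per(W)=0$. We first show that the system of pairs $(z,A)$, with the action $(z,A)\mapsto(z+a,A-a)$, is the stated product.

If $\mmp(W')=\mmp(W)$, then Lemma \ref{lm:match} gives bijections $W_z\to W'_z$ that depend equivariantly on $z$. Transporting $A$ along them is an isomorphism between the two systems of pairs. So for this step we may replace $W$ by a finite or countable disjoint union of cosets $W^j$ of open subgroups $Z^j$. If $Z$ is finite, $W$ is already such a union. If $Z$ is infinite, a greedy choice along a decreasing chain of open subgroups gives such a union of any prescribed measure.

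Let $\Lambda_j\subset\Lambda$ be the preimage of $Z^j$, and let $q_j=1/\mmp(W^j)$ be its index. Take a finite probability space $P_j$ of entropy $H(p)/q_j$. As a $\Lambda_j$-system, $P_j^\Lambda$ is a Bernoulli shift of entropy $H(p)$. Ornstein's theorem gives a $\Lambda_j$-equivariant isomorphism $\theta_j$ from the $p$-random subsets of $\Lambda_j$ to $P_j^\Lambda$. The set $(W^j)_z$ is a coset $c+\Lambda_j$, and
$$x_j=S_{-c}\,\theta_j\bigl((A-c)\cap\Lambda_j\bigr)$$
does not depend on the representative $c$. The map $(z,A)\mapsto(z,(x_j)_j)$ is equivariant. For each $z$ it is an isomorphism of the fibre onto $\prod_jP_j^\Lambda$, because the cosets $(W^j)_z$ partition $W_z$. This last product is a Bernoulli shift of entropy $\sum_jH(p)/q_j=\mmp(W)H(p)$.

In particular the system of pairs is ergodic. Return to the original $W$, and let $E=\{(z,A):0\in A\}$. We have $\mathbb E(\one_E\mid z)=p\one_W(z)$. By Lemma \ref{lm:rotation}, the coordinate $z$ is $\gen E$-measurable. So $A$ determines $z$, and the projection $(z,A)\mapsto A$ is an isomorphism.
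\end{proof}

\subsection{The Classification}
We can now treat arbitrary moduli. The entropy estimate in the proof is of the kind used in \cite{KLW,Cellarosi}.

\begin{theorem}\label{thm:general}
Let $R$ be a generalized sieve, $\by$ an infinite ergodic system and $t>0$. Write $\Sigma=\sigma_p(\by)$ and $\delta=\delta_R(\Sigma)$. There is an invariant measure $\mu$ of density $t$ with $(\Omega_R,S,\mu)\cong\by$ if and only if $t\le\delta$ and one of the following holds.
\begin{enumerate}
\item $h(\by)<\kappa(\delta,t)$.
\item $h(\by)=\kappa(\delta,t)$, and $\by$ is isomorphic to the product of $Z_\Sigma/\Per(W_g)$ and a Bernoulli shift of $\Lambda_\by$, for some $g$ with $\mmp(W_g)=\delta$.
\end{enumerate}
In case $(2)$, every such $\mu$ equals $\nu_{W_g,t/\delta}$, formed over $\Lambda_\by$, for some $g$ with $\mmp(W_g)=\delta$.
\end{theorem}

\begin{proof}
If (1) holds, apply Theorem \ref{thm:generator} to $D=\pi^{-1}(W_g)$, where $\mmp(W_g)=\delta$. The resulting generator is admissible by Lemma \ref{lm:admissible}. If (2) holds, then $\by$ is isomorphic to the system of $\nu_{W_g,t/\delta}$, by Proposition \ref{prop:thin} and Ornstein's theorem. This measure lives on $\Omega_R$ and has density $t$.

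Conversely, let $E$ be an admissible generator of measure $t$, and let $\mu$ be the law of $E_y$. By Lemma \ref{lm:admissible}, we have $E\subset\pi^{-1}(W_g)$ for some $g$, so $t\le\mmp(W_g)\le\delta$. Put $\xi=\{E,Y\setminus E\}$, and write $\mathbb E(\one_E\mid\pi)=f\circ\pi$. Then $f$ vanishes outside $W_g$ and has integral $t$.

Let $\zeta_L$ be the finite invariant partition defined by $\pi_1,\dots,\pi_L$. Tiling $Q_{kl}$ by translates of $Q_k$ gives
$$H(\xi^{Q_{kl}})\le H(\zeta_L)+l^nH(\xi^{Q_k}\mid\zeta_L).$$
Divide by $|Q_{kl}|$, let $l\to\infty$ and then let $L\to\infty$. This gives the first inequality in
$$h(\by)\le\frac{H(\xi^{Q_k}\mid\pi)}{|Q_k|}\le H(\xi\mid\pi)=\int_{W_g}H(f)\,d\mmp\le\kappa(\mmp(W_g),t)\le\kappa(\delta,t).$$
The others are subadditivity, Jensen's inequality and the monotonicity of $\kappa$.

If (1) fails, these are equalities for every $k$. The last one gives $\mmp(W_g)=\delta$. By strict concavity of $H$, the one before it gives $f=t/\delta$ on $W_g$. Equality in subadditivity says that the translates of $E$ are conditionally independent given $\pi$. Hence $\mu=\nu_{W_g,t/\delta}$, and (2) follows from Proposition \ref{prop:thin}.
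\end{proof}

\begin{remark}
In a finite orbit every single point is a generator. By Lemma \ref{lm:admissible}, a finite orbit $\by$ with more than one point is therefore carried by $\Omega_R$ if and only if $\delta_R(\sigma_p(\by))>0$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\by$ is finite. Then $\Sigma$ is finite, and coprimality gives $\gb_i^\Sigma=\ok$ for all but finitely many $i$. So $\delta=0$, and by Lemma \ref{lm:admissible} there is no admissible set of measure $t$.

For infinite $\by$ we apply Theorem \ref{thm:general}, and may assume $\delta>0$. Every $W_g$ is a translate of $W_0=\prod_iV_i$, where $V_i$ is the complement of $R_i^\Sigma$ in $\ok/\gb_i^\Sigma$. So $\nu_{W_g,t/\delta}$ does not depend on $g$, which gives uniqueness. Moreover,
$$\frac{\mmp(W_0\cap(W_0+z))}{\mmp(W_0)}=\prod_i\frac{|V_i\cap(V_i+z_i)|}{|V_i|}$$
equals $1$ exactly when $z_i\in F(R_i^\Sigma)$ for all $i$. Hence $Z_\Sigma/\Per(W_g)=G_{R^\Sigma,F}$.
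\end{proof}

\begin{corollary}
Let $R$ be an Erd\H{o}s sieve and $\rho=\prod_i(1-\vol(R_i))$. Then $(\Omega_R,S)$ has a unique measure of maximal entropy. It gives the product of $G_{R,F}$ and a Bernoulli shift of $\ok$ with entropy $\rho$.
\end{corollary}

\begin{proof}
This product satisfies (2) of Theorem \ref{thm:main} with $\delta=\rho$ and $t=\rho/2$. An ergodic measure whose action has a nontrivial, hence infinite, kernel has zero entropy for $\ok$. For a free action, the theorem bounds the entropy by $\rho$. Equality forces $R^\Sigma=R$, $t=\rho/2$ and case (2), so it holds for only one ergodic measure. The ergodic decomposition finishes the proof.
\end{proof}

\begin{example}
Let $R_p=p^2\z$ be the squarefree sieve, and let $\by$ be an ergodic automorphism that is not a single point. Let $e_p\in\{0,1,2\}$ be largest such that $\exp(2\pi i/p^{e_p})$ is an eigenvalue, and put $\delta=\prod_p(1-p^{-e_p})$. Then $\Omega_R$ carries $\by$ if and only if either $h(\by)<\delta$, or $\delta>0$ and $\by$ is the product of $\prod_p\z/p^{e_p}\z$ and a Bernoulli shift of entropy $\delta$. In particular, every ergodic extension of the Mirsky system with entropy less than $6/\pi^2$ occurs.
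\end{example}

\section{Borel Isomorphism of $\Omega_R$ and $\Omega_{R'}$}

The objective of this section is to prove Theorem \ref{thm:borel}. We follow the strategy of Hochman \cite{Hochman}: embed each space in the other on a full set, and then apply the Cantor--Bernstein argument.

We use the uniform ergodic decomposition \cite{Varadarajan}. For a Borel action of a countable group on a standard Borel space with an invariant probability measure, it provides an invariant Borel map $x\mapsto\mu_x$ to the ergodic measures. Every ergodic $\mu$ satisfies $\mu_x=\mu$ for $\mu$-almost all $x$, and every invariant $\mu$ equals $\int\mu_x\,d\mu(x)$.

\begin{proposition}\label{prop:embed}
If $R$ and $R'$ are sieves with $\delta_R=\delta_{R'}$, then there is an equivariant Borel injection from a full invariant subset of $\Omega_R$ into $\Omega_{R'}$.
\end{proposition}

\begin{proof}
For each ergodic $\mu$ on $\Omega_R$ we construct an $R'$-admissible generator $E'_\mu$, in such a way that $\{(\mu,x):x\in E'_\mu\}$ is Borel. For the point mass at $\emptyset$, take $E'_\mu=\emptyset$. By Theorem \ref{thm:main} and its proof, every other $\mu$ gives an infinite system, and
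$$h(\mu)\le\delta(\mu):=\delta_R(\sigma_p(\mu)),\qquad\delta(\mu)>0.$$
Call $\mu$ \emph{critical} if $h(\mu)=\delta(\mu)$.

\emph{A common admissible set.} Let $\gb_i'$ be the moduli of $R'$, and let $x\mapsto\mu^i_x$ be the ergodic decomposition of $\Omega_R$ for the action of $\gb'_i$. Fix a Borel linear order on measures. Let $V_i$ be the set of $x$ with $\mu^i_x\le\mu^i_{S_ax}$ for all $a\in\ok$. For each ergodic $\mu$, the set $V_i$ is one ergodic component of $\gb_i'$. So the Borel set
$$D'=\Omega_R\setminus\bigcup_i\bigcup_{a\in R'_i}S_aV_i$$
is, for each $\mu$, one of the sets $\pi^{-1}(W_g)$ that Lemma \ref{lm:admissible} associates with $R'$. It is thus $R'$-admissible, and $\mu(D')=\delta_{R'}(\sigma_p(\mu))=\delta(\mu)$. In particular $\delta(\mu)$ is Borel in $\mu$. The same holds for the kernel of the action, which has countably many possible values, and for $h(\mu)$, which is a limit of entropies of finite partitions.

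\emph{Non-critical measures.} Choose pairwise disjoint Cantor sets, one in each rational interval, and Borel injections of the space of measures into each of them. Given $\mu$, take the first rational interval in $(0,\delta(\mu))$ on which $\kappa(\delta(\mu),\cdot)>h(\mu)$. Let $t(\mu)$ be the image of $\mu$ in the corresponding Cantor set. The map $t$ is Borel and injective. Let $E'_\mu\subset D'$ be the generator of measure $t(\mu)$ from Theorem \ref{thm:generator}.

We check that this can be done in a Borel way. Take the partitions $\alpha_j$ clopen, and fix them and $\phi$ independently of $\mu$. The bases supplied by the Rokhlin lemma can also be taken clopen: approximate a base by a clopen set $C$, and remove the sets $S_aC$ for lifts $a$ of the nonzero elements of $Q-Q$. Take $\beta$ and $\eta$ rational. Then each choice in Section 3, other than that of $\lambda$, is a choice of a parameter, a clopen base, a finite code, the set $Q'$ or the map $\psi$. It is made from a countable set, subject to conditions that are Borel in $\mu$, and we take the first valid option. The matchings are given by the formula in Lemma \ref{lm:match}. Finally, $\lambda$ is the least zero of a function that is continuous in $\lambda$ and Borel in $\mu$, so it is Borel too.

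\emph{Critical measures.} Let $\mu$ be critical, $\Sigma=\sigma_p(\mu)$ and $E=\{x\in\Omega_R:0\in x\}$. By Theorem \ref{thm:main}, the density of $\mu$ is $\delta(\mu)/2$, and $\Sigma$ is the dual of $G_{R^\Sigma,F}$. So the map $\pi$ associated with $R$ generates the $\sigma$-algebra $\ck$ of all eigenfunctions. In particular $D'\in\ck$. The proof of Theorem \ref{thm:general} shows that $\mathbb E(\one_E\mid\ck)=\frac12\one_D$, where $D=\pi^{-1}(W_g)$. The set $\bigcap_iS_{\gb_i}E$ belongs to $\ck$ and lies between $E$ and $D$, so it equals $D$ modulo $\mu$. We use it as a Borel version of $D$ that does not depend on $\mu$.

Let $\tau:D\to D'$ be given by Lemma \ref{lm:match}, and put $E'_\mu=\tau(E)$. Since $\mu(D)=\mu(D')$, we have $\mathbb E(\one_{E'_\mu}\mid\ck)=\frac12\one_{D'}$. So $D'\in\gen{E'_\mu}$ by Lemma \ref{lm:rotation}. Let $\Sigma'\subset\Sigma$ be the spectrum of the factor $\gen{D'}$. Lemma \ref{lm:admissible}, applied to this factor, gives
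$$\delta_R(\Sigma')=\delta_{R'}(\Sigma')\ge\mu(D')=\delta_R(\Sigma)>0.$$
As $R_i^{\Sigma'}\supset R_i^\Sigma$, this forces $R_i^{\Sigma'}=R_i^\Sigma$ for every $i$. Hence $\gb_i^{\Sigma'}\subset F(R_i^\Sigma)$, and $\Sigma'$ contains all characters trivial on $F(R_i^\Sigma)$. These generate $\Sigma$ as $i$ varies, so $\Sigma'=\Sigma$ and $\gen{D'}=\ck$. Therefore $\gen{E'_\mu}$ contains $D$ and $D'$, and with them $E=\tau^{-1}(E'_\mu)$. So $E'_\mu$ is a generator.

\emph{Injectivity.} Put $E'=\{x:x\in E'_{\mu_x}\}$ and $\Phi(x)=\{a:S_ax\in E'\}$. The map $\Phi$ is Borel and equivariant, and it is an isomorphism for each ergodic measure. Suppose that $\Phi_*\mu=\Phi_*\mu'$ for two ergodic measures, so that they give isomorphic systems. If they are critical, then $\mu=\mu'$ by the uniqueness in Theorem \ref{thm:main}. If they are nontrivial and not critical, then $t(\mu)=t(\mu')$, and again $\mu=\mu'$.

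Consider the points $x$ such that $\Phi(x)$ lies in $\Omega_{R'}$, is generic along $B_N$ for $\Phi_*\mu_x$, and
$$\lim_{N\to\infty}\mu_x\bigl(V\mid\{x':\Phi(x')\cap B_N=\Phi(x)\cap B_N\}\bigr)=\one_V(x)$$
for every clopen $V$. They form a Borel set, which is full by the pointwise ergodic theorem and martingale convergence. On this set $\Phi(x)$ determines $\Phi_*\mu_x$, hence $\mu_x$, and hence $x$. The intersection of its translates is the required set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:borel}]
Clearly (1) implies (2). Suppose that (3) fails, say $\delta_{R'}(\Sigma)<s<\delta_R(\Sigma)$. We may replace $\Sigma$ by its torsion subgroup, which is countable. Consider the product of the rotation with spectrum $\Sigma$ and a Bernoulli shift of $\ok$ with entropy $s$. By Theorem \ref{thm:main} it is carried by $\Omega_R$ and not by $\Omega_{R'}$. So (2) implies (3).

If (3) holds, Proposition \ref{prop:embed} gives injections in both directions. Preimages of full sets under these maps are full. So the points at which the two maps can be applied alternately forever form full invariant sets, each mapped into the other. The Cantor--Bernstein construction on these sets gives an equivariant Borel bijection.
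\end{proof}

The Mirsky system does not determine the moduli of a sieve, as observed in \cite{part2}. For $\cb$-free systems, the collection of all ergodic systems does.

\begin{corollary}\label{crl:rigid}
If $R$ and $R'$ are Erd\H{o}s $\cb$-free systems and $\Omega_R$, $\Omega_{R'}$ carry the same ergodic systems, then $R$ and $R'$ have the same moduli.
\end{corollary}

\begin{proof}
Let $\gb^\perp$ be the group of characters trivial on $\gb$. Then $\delta_R(\Sigma)=\prod_i(1-|\Sigma\cap\gb_i^\perp|^{-1})$, and we must recover the $\gb_i$ from this function. For a finite set $P$ of prime ideals, let $\Sigma_P$ be the union of the $\mathfrak a^\perp$ over invertible ideals $\mathfrak a$ with no prime factor in $P$. We have $\delta_R(\Sigma_P)=0$ exactly when $P$ contains all prime factors of some $\gb_i$. The minimal such $P$ are therefore the sets of prime factors of the $\gb_i$. The exponents are determined by $\bigoplus_i\gb_i^\perp$, which is the smallest group at which $\delta_R$ attains its maximum.
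\end{proof}

It is natural to ask whether (3) gives a Borel isomorphism of the entire spaces. It does not.

\begin{example}\label{ex:baire}
For each prime $p$, let $R_p=\{0,1\}+p^2\z$ and $R'_p=\{0,p+1\}+p^2\z$. These sets have the same volume and the same reduction modulo $p$, so $\delta_R=\delta_{R'}$. Suppose that $\Phi:\Omega_R\to\Omega_{R'}$ is an equivariant Borel injection.

Only the fixed point $\emptyset$ can be mapped to $\emptyset$. So the translates of $E=\{A:0\in\Phi(A)\}$ cover $\Omega_R\setminus\{\emptyset\}$. By the Baire category theorem, $E$ is comeagre in some nonempty cylinder $V=\{A\in\Omega_R:A\cap[-l,l]=A_0\}$. For comeagre many $A$, the set $V_A=\{a:S_aA\in V\}$ is contained in $\Phi(A)$, and so is $R'$-admissible. Since $A\mapsto V_A$ is continuous, we get $V_A\in\Omega_{R'}$ for every $A\in\Omega_R$.

Fix a prime $p>2l+2$ and an integer $q_0$ with $q_0^2>2p^2(2l+1)$. Let $B$ contain one representative of each class modulo $p^2$ that misses $[-l,l+1]$. Choose these representatives more than $2l$ apart, and divisible by $q^2$ for all primes $q\le q_0$ other than $p$. The set $A=B+A_0$ is $R$-admissible. Indeed, it misses $R_p$, it agrees with $A_0$ modulo $q^2$ for the other primes $q\le q_0$, and $2|A|<q^2$ for $q>q_0$. Since $B\subset V_A$, the set $B$ is $R'$-admissible. But no two elements of $[-l,l+1]$ differ by $p+1$ modulo $p^2$, so $B$ meets every translate of $R'_p$. This is a contradiction.
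\end{example}

\section{Applications to Number Theory}

In this section we prove Theorem \ref{thm:sumset}. The set $A$ will be a sequence that converges in $G_R$, chosen so that the tails of $R$ are sparse around its terms at every scale. To find such terms we use a density form of the Hardy--Littlewood maximal inequality.

\begin{lemma}\label{lm:maximal}
There is a constant $c$, depending only on $K$, such that for all $U\subset\ok$ and $\lambda>0$ the set
$$M(U,\lambda)=\{a\in\ok:|U\cap(a+B_N)|>\lambda|B_N|\text{ for some integer }N\ge0\}$$
satisfies $\overline d(M(U,\lambda))\le c\,\overline d(U)/\lambda$.
\end{lemma}

\begin{proof}
Choose $c_0\ge1$ with $|B_{2N}|\le c_0|B_N|$ for all $N$, and let $\theta>\overline d(U)$. We prove the bound $c_0^2\theta/\lambda$. It is trivial unless $c_0\theta\le\lambda$, which we assume. If $X$ is large, $a\in B_X$ and $N\ge X$, then
$$|U\cap(a+B_N)|\le|U\cap B_{2N}|\le\theta|B_{2N}|\le\lambda|B_N|.$$
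So each $a\in M(U,\lambda)\cap B_X$ is the centre of a ball of radius less than $X$ in which $U$ has proportion greater than $\lambda$. Choosing greedily by decreasing radius, we find disjoint balls of this kind whose doubles cover all the centres. They lie in $B_{2X}$, so
\[|M(U,\lambda)\cap B_X|\le c_0\lambda^{-1}|U\cap B_{2X}|\le c_0^2\theta\lambda^{-1}|B_X|.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sumset}]
Let $U_L$ be the strong or weak tail from \eqref{eq:tails}, according to the hypothesis. Choose $L_0<L_1<\cdots$ such that, for all $k\ge1$,
$$c\,\overline d(U_{L_{k-1}})\le8^{-k},\qquad\sum_{i>L_k}\vol(R_i)\le\epsilon2^{-k-1}.$$
By Lemma \ref{lm:maximal}, the set $M_k=M(U_{L_{k-1}},2^{-k})$ has upper density at most $4^{-k}$.

Each $g\in G_R$ determines a class modulo $\gb_1\cdots\gb_{L_k}$. The $g$ for which this class has only finitely many points outside $M_k$ form a set of measure at most $\overline d(M_k)\le4^{-k}$. Since $\sum_k4^{-k}<1$, some $g$ lies in none of these sets. We can therefore choose distinct $a_1,a_2,\dots$ with
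$$a_k\notin M_k,\qquad a_k\equiv g_i\bmod\gb_i\quad\text{for all }i\le L_k.$$
Let $A=\{a_k:k\ge1\}$ and $R'_i=-A+R_i$.

The set $R'_i$ is a union of at most $1+|\{k\ge1:L_k<i\}|$ translates of $R_i$. So it is a single translate for $i\le L_1$, and
$$\sum_{i>L_1}\vol(R'_i)\le2\sum_{k\ge1}\sum_{i>L_k}\vol(R_i)\le\epsilon.$$
Hence $R'$ is an Erd\H{o}s sieve, and
\begin{equation}\label{eq:product}
\prod_i(1-\vol(R'_i))\ge(1-\epsilon)\prod_i(1-\vol(R_i)).
\end{equation}

Let $U'_L$ be the corresponding tail of $R'$. We claim that, for $L\ge L_0$,
\begin{equation}\label{eq:cover}
U'_L\subset\bigcup_{k\ge1}\bigl(U_{\max(L,L_{k-1})}-a_k\bigr).
\end{equation}
Take $x\in U'_L$. Let $i>L$ be least with $x\in R'_i$, and let $k$ be least with $x+a_k\in R_i$. If $k\ge2$ and $i\le L_{k-1}$, then $a_{k-1}\equiv a_k\bmod\gb_i$, against the choice of $k$. Thus $i>\max(L,L_{k-1})$, which proves the claim for strong tails. For weak tails, $x$ lies in no $R'_j$ with $j<i$. So $x+a_k$ lies in no $R_j$ with $j<i$, and the claim follows in this case too.

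Since $a_k\notin M_k$, the $k$-th set in \eqref{eq:cover} has at most $2^{-k}|B_N|$ points in $B_N$, for every $N$. It is also contained in $U_L-a_k$, which has upper density $\overline d(U_L)$. We use the second bound for $k\le l$ and the first for $k>l$, and get
$$\overline d(U'_L)\le l\,\overline d(U_L)+2^{-l}.$$
Letting $L\to\infty$ and then $l\to\infty$ shows that $R'$ has the required light tails. The set $B=\cf_{R'}$ satisfies $A+B\subset\cf_R$ by definition, and \eqref{eq:product} gives $d(B)\ge(1-\epsilon)d(\cf_R)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{part1} F. Ara\'ujo, \emph{Sarnak's program for Erd\H{o}s sieves. Part I: Topological dynamics and light tails}, arXiv:2602.24031.

\bibitem{part2} F. Ara\'ujo, \emph{Sarnak's program for Erd\H{o}s sieves. Part II: Measure systems and applications}, arXiv:2602.24034.

\bibitem{ADK} F. Ara\'ujo, A. Dymek and J. Ku\l aga-Przymus, \emph{$\mathfrak B$-free integers in number fields and dynamics}, arXiv:1507.00855.

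\bibitem{Cellarosi} F. Cellarosi, \emph{Intrinsic ergodicity for $\mathfrak B$-free integers in number fields}, arXiv:2607.11330.

\bibitem{CS} F. Cellarosi and Ya. G. Sinai, \emph{Ergodic properties of square-free numbers}, J. Eur. Math. Soc. 15 (2013), 1343--1374.

\bibitem{vDT} W. van Doorn and T. Tao, \emph{Growth rates of sequences governed by the squarefree properties of its translates}, preprint, 2025.

\bibitem{DKKL} A. Dymek, S. Kasjan, J. Ku\l aga-Przymus and M. Lema\'nczyk, \emph{$\cb$-free sets and dynamics}, Trans. Amer. Math. Soc. 370 (2018), 5425--5489.

\bibitem{Hochman} M. Hochman, \emph{Isomorphism and embedding of Borel systems on full sets}, arXiv:1008.3549.

\bibitem{KR} G. Keller and C. Richard, \emph{Periods and factors of weak model sets}, Israel J. Math. 229 (2019), 85--132.

\bibitem{KRS} G. Keller, C. Richard and N. Strungaru, \emph{Spectrum of weak model sets with Borel windows}, arXiv:2107.08951.

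\bibitem{Krieger} W. Krieger, \emph{On entropy and generators of measure-preserving transformations}, Trans. Amer. Math. Soc. 149 (1970), 453--464.

\bibitem{KLW} J. Ku\l aga-Przymus, M. Lema\'nczyk and B. Weiss, \emph{On invariant measures for $\cb$-free systems}, Proc. Lond. Math. Soc. 110 (2015), 1435--1474.

\bibitem{KT} A. V. Kuznetsov and B. S. Tsybakov, \emph{Coding in a memory with defective cells}, Problemy Peredachi Informatsii 10 (1974), no. 2, 52--60.

\bibitem{LC} Z. Lin and E. Chen, \emph{Equilibrium states which are not Gibbs measure on hereditary subshifts}, arXiv:2012.03409.

\bibitem{OW} D. Ornstein and B. Weiss, \emph{Entropy and isomorphism theorems for actions of amenable groups}, J. Analyse Math. 48 (1987), 1--141.

\bibitem{Peckner} R. Peckner, \emph{Uniqueness of the measure of maximal entropy for the squarefree flow}, Israel J. Math. 210 (2015), 335--357.

\bibitem{Rokhlin} V. A. Rokhlin, \emph{Lectures on the entropy theory of measure-preserving transformations}, Russian Math. Surveys 22 (1967), no. 5, 1--52.

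\bibitem{Seward} B. Seward, \emph{Krieger's finite generator theorem for actions of countable groups I}, Invent. Math. 215 (2019), 265--310.

\bibitem{Varadarajan} V. S. Varadarajan, \emph{Groups of automorphisms of Borel spaces}, Trans. Amer. Math. Soc. 109 (1963), 191--220.

\end{thebibliography}

\end{document}
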